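\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Positive deformations of stable Grothendieck polynomials]{Positive deformations of stable Grothendieck polynomials and their duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeliussizov deformed the stable Grothendieck polynomials into a basis which keeps their leading terms and structure constants, is self-dual under the involution $\omega$, and has a Schur-positive dual basis. We find all bases with these properties. The positive deformations are in bijection with the probability measures on $[0,1]$, and $\omega$ acts by reflecting the interval. Point masses give the canonical stable Grothendieck functions. Lebesgue measure gives the Chern character, so every Schubert class of a Grassmannian is a nonnegative combination of Chern characters of Schubert structure sheaves.
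\end{abstract}

\maketitle

\section{Introduction}

The stable Grothendieck polynomials $G_\lambda$ \cite{ls,fk} represent the structure sheaves of Schubert varieties in the K-theory of Grassmannians. In $n$ variables they are given by
$$
G_\lambda(x_1,\ldots,x_n)=\frac{\det\big[x_i^{\lambda_j+n-j}(1-x_i)^{j-1}\big]_{1\le i,j\le n}}{\prod_{i<j}(x_i-x_j)}.
$$
In infinitely many variables they belong to the completion $\hat\Lambda$ of the ring $\Lambda$ of symmetric functions, which we take with real coefficients. Buch \cite{buch} showed that their products and coproducts are finite sums
\begin{equation}\label{constants}
G_\lambda G_\mu=\sum_\nu c^\nu_{\lambda\mu}G_\nu,\qquad
\Delta(G_\nu)=\sum_{\lambda,\mu}d^\nu_{\lambda\mu}\,G_\lambda\otimes G_\mu,
\end{equation}
whose coefficients do not change when the three partitions are transposed. Thus $\tau:G_\lambda\mapsto G_{\lambda'}$ is an automorphism of $\hat\Lambda$. It differs from the involution $\omega:s_\lambda\mapsto s_{\lambda'}$ on Schur functions.

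Yeliussizov \cite[Theorem 1.2]{yel} proved that $\omega=\phi\tau\phi^{-1}$, where $\phi$ is the substitution $x_i\mapsto 2x_i/(2+x_i)$. Hence the functions $\widetilde G_\lambda=\phi(G_\lambda)$ satisfy both \eqref{constants} and $\omega(\widetilde G_\lambda)=\widetilde G_{\lambda'}$. He placed them in a family $G^{(\alpha,\beta)}_\lambda$ of \emph{canonical} stable Grothendieck functions and proved that the dual polynomials $g^{(\alpha,\beta)}_\lambda$ are Schur-positive. One of the two parameters only rescales the variables, so this is a one-parameter family of solutions of \eqref{constants}.

The duality and the positivity were extended to two infinite sequences of parameters by Hwang, Jang, Kim, Song and Song \cite{hjkss}; see also Iwao, Motegi and Scrimshaw \cite{ims}. For $q$-analogs of $G_\lambda$ see \cite{gwz,gy}. In these extensions the structure constants depend on the new parameters. This leaves open which other solutions \eqref{constants} itself has, and in what sense the canonical ones are distinguished. A characterization in the style of Kazhdan and Lusztig was proposed in \cite[Problem 12.2]{yel}, but that problem has a negative answer \cite{ims}.

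Call a family $\{F_\lambda\}$ in $\hat\Lambda$ a \emph{deformation} of $\{G_\lambda\}$ if
$$F_\lambda=s_\lambda+\text{terms of higher degree}$$
and \eqref{constants} holds with $F$ in place of $G$. Call it \emph{positive} if its dual basis for the Hall inner product is Schur-positive. Equivalently, every Schur function is a nonnegative (infinite) combination of the $F_\lambda$.

\begin{question}
What are all the positive deformations of $\{G_\lambda\}$? Which of them satisfy $\omega(F_\lambda)=F_{\lambda'}$?
\end{question}

We give a complete answer. For a Borel probability measure $\rho$ on $[0,1]$ put
\begin{equation}\label{zeta}
\zeta_\rho(t):=\int\frac{t}{1-ut}\,d\rho(u),\qquad
G^\rho_\lambda:=G_\lambda\big(\zeta_\rho^{-1}(x_1),\zeta_\rho^{-1}(x_2),\ldots\big),
\end{equation}
where $\zeta_\rho^{-1}$ is the inverse power series under composition. Let $\bar\rho$ be the image of $\rho$ under $u\mapsto1-u$.

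\begin{theorem}\label{main}
The map $\rho\mapsto\{G^\rho_\lambda\}$ is a bijection from the set of probability measures on $[0,1]$ onto the set of positive deformations of $\{G_\lambda\}$. Moreover,
$$\omega(G^\rho_\lambda)=G^{\bar\rho}_{\lambda'}.$$
In particular, the automorphism $\phi_\rho:G_\lambda\mapsto G^\rho_\lambda$ satisfies $\omega=\phi_\rho\tau\phi_\rho^{-1}$ if and only if $\rho$ is symmetric about $1/2$, and every positive self-dual deformation arises in this way.
\end{theorem}

Some special cases are as follows:
\begin{itemize}
\item[(a)] the point masses $\delta_0$ and $\delta_1$ give $G_\lambda$ and the weak stable Grothendieck polynomial $\omega(G_{\lambda'})$ of \cite{lp};
\item[(b)] $\delta_\alpha$ gives the canonical function $G_\lambda^{(-\alpha,\alpha-1)}$, and $\delta_{1/2}$ gives $\widetilde G_\lambda$;
\item[(c)] Lebesgue measure gives $G_\lambda(1-e^{-x_1},1-e^{-x_2},\ldots)$, the Chern character of a Schubert structure sheaf;
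\item[(d)] semicircle laws give a bi-alternant formula with one more parameter than $G^{(\alpha,\beta)}_\lambda$.
\end{itemize}
Case (c) has a geometric consequence, stated in Corollary \ref{chern}.

The structure constants and the duality of $G^\rho_\lambda$ follow formally from the results of \cite{yel} (Section \ref{sdef}). The substance of Theorem \ref{main} lies in two other statements.

The first is that every $\rho$ gives a positive deformation (Section \ref{spos}). For point masses the Schur coefficients are determinants which count nonintersecting lattice paths \cite{yel}. For general $\rho$ we write them as averages of determinants indexed by eigenvectors of the Gaudin operators. Jucys--Murphy elements show that these determinants are nonnegative for rectangular shapes, and a Pl\"ucker relation passes from rectangles to all shapes. The plan of combining the Gaudin model with positive semidefinite elements of the group algebra is borrowed from work of Karp and Purbhoo \cite{kp} and of Karp, Mukhin and Tarasov \cite{kmt} on Wronskians.

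The second is that there are no other positive deformations (Section \ref{sclass}). Here the main point is that positivity forces a deformation to be a substitution of variables.

In Section \ref{salt} we consider the other natural sign condition, that the Schur expansion of $F_\lambda$ itself alternates. We show that it implies positivity and forces $\rho$ to be a semicircle law or a point mass. We do not prove the converse of this last statement. In Section \ref{sref} we extend positivity and duality for arbitrary $\rho$ to the refined polynomials of \cite{hjkss}.

\section{Preliminaries and background}

\subsection{Symmetric functions}
We follow the notation of \cite{mac}. Write $H(t)=\sum h_kt^k$ and $E(t)=\sum e_kt^k=1/H(-t)$, and let $p_k$ be the power sums. The Hall inner product $\langle\cdot,\cdot\rangle$ pairs $\Lambda$ with $\hat\Lambda$, and the coproduct is $\Delta F=F(x,y)$. A series is \emph{Schur-positive} if its Schur coefficients are nonnegative. We write $(a|b)$ for the hook $(a+1,1^b)$, and $\chi^\nu$ for the irreducible character of $S_n$ indexed by $\nu$.

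\subsection{Canonical Grothendieck functions}
The function $G^{(\alpha,\beta)}_\lambda$ of \cite{yel} is the stable limit of
$$
\det\left[\frac{x_i^{\lambda_j+n-j}(1+\beta x_i)^{j-1}}{(1-\alpha x_i)^{\lambda_j}}\right]_{1\le i,j\le n}\Big/\prod_{i<j}(x_i-x_j),
$$
and $\{g^{(\alpha,\beta)}_\lambda\}$ is the basis of $\Lambda$ dual to $\{G^{(-\alpha,-\beta)}_\lambda\}$. Thus $G_\lambda=G_\lambda^{(0,-1)}$, and $g_\lambda=g_\lambda^{(0,1)}$ is the dual stable Grothendieck polynomial of Lam and Pylyavskyy \cite{lp}. By \cite[Theorem 3.3, Proposition 3.4]{yel},
\begin{equation}\label{ydual}
\omega(G^{(\alpha,\beta)}_\lambda)=G^{(\beta,\alpha)}_{\lambda'},\qquad
G^{(\alpha,\beta)}_\lambda(x)=G^{(0,\alpha+\beta)}_\lambda\Big(\frac{x}{1-\alpha x}\Big).
\end{equation}
By \cite[Corollary 10.3]{yel}, for $N\ge\ell(\lambda)$,
\begin{equation}\label{jt}
g_\lambda=\det\big[h_{\lambda_i-i+j}(1^{i-1},x)\big]_{1\le i,j\le N}
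=\det\big[e_{\lambda'_i-i+j}(1^{\lambda'_i-1},x)\big]_{1\le i,j\le\lambda_1},
\end{equation}
where $1^m$ stands for $m$ extra variables equal to $1$. In a single variable \cite[Theorem 8.6]{yel},
\begin{equation}\label{hook}
g^{(\alpha,\beta)}_{(a|b)}(x_1)=x_1(x_1+\alpha)^a\beta^b.
\end{equation}

\section{The functions $G^\rho_\lambda$ and their duals}\label{sdef}

Let $\mathcal S$ be the group of real power series $\zeta(t)=t+O(t^2)$ under composition. For $F\in\hat\Lambda$ put $F\circ\zeta=F(\zeta(x_1),\zeta(x_2),\ldots)$. Let $\psi_\zeta$ be the ring automorphism of $\Lambda$ with $\psi_\zeta H(t)=H(\zeta(t))$. Then $\psi_\zeta\psi_\eta=\psi_{\zeta\circ\eta}$. Applying $\psi_\zeta$ to the Cauchy identity $\prod_jH(t_j)=\sum_\nu s_\nu(x)s_\nu(t)$ gives
\begin{equation}\label{adj}
\langle\psi_\zeta f,F\rangle=\langle f,F\circ\zeta\rangle.
\end{equation}

\begin{definition}
For $\zeta\in\mathcal S$ let $G^\zeta_\lambda=G_\lambda\circ\zeta^{-1}$ and $g^\zeta_\lambda=\psi_\zeta(g_\lambda)$. When $\zeta=\zeta_\rho$ we write $G^\rho_\lambda$ and $g^\rho_\lambda$.
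\end{definition}

These are dual bases by \eqref{adj}. If $\zeta=t/(1-\alpha t)$, then $g^\zeta_\lambda=g_\lambda^{(\alpha,1-\alpha)}$ by \eqref{ydual}.

\begin{example}\label{ex}
Let $\rho$ have mean $\alpha$ and variance $\gamma$, and put $\beta=1-\alpha$. Then
\begin{align*}
g^\rho_{3}&=s_3+2\alpha s_2+(\alpha^2+\gamma)s_1,\\
g^\rho_{21}&=s_{21}+\beta s_2+\alpha s_{11}+(\alpha\beta-\gamma)s_1,\\
g^\rho_{22}&=s_{22}+s_{21}+(\beta-\gamma)s_2+(\alpha-\gamma)s_{11}+(\alpha\beta-\gamma)s_1.
\end{align*}
The coefficients are nonnegative because $\gamma\le\alpha\beta$ for measures on $[0,1]$. Note that $g^\rho_{22}$ is not linear in $\rho$. So its positivity cannot be obtained by averaging the positivity for point masses.
\end{example}

\begin{proposition}\label{basic}
For each $\zeta\in\mathcal S$ the family $\{G^\zeta_\lambda\}$ is a deformation of $\{G_\lambda\}$. The family $\{G^\rho_\lambda\}$ determines $\rho$, and $\omega(G^\rho_\lambda)=G^{\bar\rho}_{\lambda'}$.
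\end{proposition}

\begin{proof}
Substitution of a series in $\mathcal S$ preserves products, coproducts and lowest terms. This gives the first claim. Since $g_{(k+1)}=h_{k+1}$, we have $\langle g^\rho_{(k+1)},s_1\rangle=\int u^k\,d\rho$, and a measure on $[0,1]$ is determined by its moments.

Put $\zeta^*(t)=-\zeta(-t)$. From $E(t)=1/H(-t)$ we get $\psi_\zeta E(t)=E(\zeta^*(t))$, so
\begin{equation}\label{omega}
\omega\psi_\zeta\omega=\psi_{\zeta^*},\qquad \omega(F\circ\zeta)=\omega(F)\circ\zeta^*.
\end{equation}
By \eqref{ydual}, $\omega(G_\lambda)=G_{\lambda'}\circ\frac t{1+t}$. Therefore $\omega(G_\lambda^\zeta)=G_{\lambda'}^{\bar\zeta}$, where $\bar\zeta(t)=\zeta^*\big(\frac t{1-t}\big)$. The map $\zeta\mapsto\bar\zeta$ is linear and sends $\frac t{1-ut}$ to $\frac t{1-(1-u)t}$. Hence it sends $\zeta_\rho$ to $\zeta_{\bar\rho}$.
\end{proof}

\section{Schur positivity of $g^\rho_\lambda$}\label{spos}

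In this section the variables of $\hat\Lambda$ are called $t_1,t_2,\ldots$. Fix real numbers $u_1,\ldots,u_n$. For a nonempty set $c\subseteq[n]=\{1,\ldots,n\}$ and a partition $\nu$ of $n$, define
$$
P_c=\sum_{j\ge1}\prod_{i\in c}\frac{t_j}{1-u_it_j},\qquad
s_\nu^{\,u}=\frac1{n!}\sum_{\sigma\in S_n}\chi^\nu(\sigma)\prod_{c\in\sigma}P_c,
$$
where $c\in\sigma$ means that $c$ is a cycle of $\sigma$.

\begin{theorem}\label{mixed}
If $u_1,\ldots,u_n\in[0,1]$, then $\langle g_\lambda,s^{\,u}_\nu\rangle\ge0$ for all $\lambda$.
\end{theorem}

\begin{corollary}\label{pos}
For every probability measure $\rho$ on $[0,1]$, all $g^\rho_\lambda$ are Schur-positive.
\end{corollary}

\begin{proof}
Let $u_1,\ldots,u_n$ be independent with law $\rho$. The expectation of $P_c$ is $p_{|c|}\circ\zeta_\rho$. The cycles of a permutation are disjoint, so by the Frobenius formula the expectation of $s_\nu^{\,u}$ is $s_\nu\circ\zeta_\rho$. By \eqref{adj}, $\langle g^\rho_\lambda,s_\nu\rangle$ is the expectation of $\langle g_\lambda,s_\nu^{\,u}\rangle$.
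\end{proof}

The proof of Theorem \ref{mixed} rests on three lemmas. Let $v$ be a unit vector in a real orthogonal representation of $S_n$ with inner product $(\cdot,\cdot)$. For $\eps\ge0$ put
$$
\Phi_{v,\eps}=\sum_{\sigma\in S_n}(\sigma v,v)\prod_{c\in\sigma}\big(P_c+\eps\,\delta_{|c|,1}\big)\in\hat\Lambda.
$$
The constant term of this series is $\eps^n$. The parameter $\eps$ will be used to make inequalities strict.

\subsection{Jucys--Murphy elements}

\begin{lemma}\label{jm}
Let $u_1,\ldots,u_n\in[0,1]$ and $N\ge1$. Then
$$\Phi_{v,\eps}(t_1,\ldots,t_N)\prod_{j=1}^N(1-t_j)^{1-N}$$
is a nonnegative combination of Schur polynomials in $t_1,\ldots,t_N$.
\end{lemma}

\begin{proof}
We have $\Phi_{v,\eps}=\sum_{S\subseteq[n]}\eps^{n-|S|}\Phi^S_{v,0}$, where $\Phi^S_{v,0}$ is formed in the same way from the permutations of $S$. So we may assume $\eps=0$. After relabelling, we may also assume $u_1\ge\cdots\ge u_n$.

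Let $V=\R^N$, and let $T$ be an $N\times N$ matrix of indeterminates. Consider power series $f(T)$ with values in $\operatorname{End}(V^{\otimes m})$. Call $f$ \emph{admissible} if it is a sum of terms
\begin{equation}\label{adm}
\tr_{>m}\big(a_k\,T^{\otimes k}\big),\qquad k\ge m,
\end{equation}
where $a_k\in\R[S_k]$ acts on $V^{\otimes k}$ as a positive semidefinite operator, and $\tr_{>m}$ is the partial trace over the last $k-m$ factors. If $f$ is admissible, then so is $f\otimes T$: one inserts a tensor factor on which $a_k$ acts as the identity.

Next consider the operators
$$(U_sf)(T)=\det(1-sT)^{1-N}f\big(T(1-sT)^{-1}\big).$$
They satisfy $U_sU_{s'}=U_{s+s'}$. Hence $U_s=e^{sL}$, where
$$Lf=(N-1)\tr(T)\,f+\frac{d}{ds}\Big|_{s=0}f(T+sT^2).$$
Let $J=\sum_{i\le k}(i,k+1)\in\R[S_{k+1}]$ be the Jucys--Murphy element. Tracing out the last factor of $(i,k+1)T^{\otimes(k+1)}$ gives $T^{\otimes k}$ with its $i$th factor replaced by $T^2$. So $L$ sends \eqref{adm} to
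$$\tr_{>m}\big(a_k(N-1+J)\,T^{\otimes(k+1)}\big).$$
The eigenvalues of $J$ on an irreducible representation are contents of boxes of its diagram (see e.g.\ \cite{ov}). Only diagrams with at most $N$ rows occur in $V^{\otimes(k+1)}$, so $N-1+J$ is positive semidefinite there. It commutes with $a_k$, so the product $a_k(N-1+J)$ is positive semidefinite too. Thus $L$ preserves admissibility, and so does $U_s$ for $s\ge0$.

Start from $f=1$ with $m=0$. Apply $U_{1-u_1}$, tensor with $T$, apply $U_{u_1-u_2}$, tensor with $T$, and so on, ending with $U_{u_n}$. This shows that
$$f(T)=\det(1-T)^{1-N}\bigotimes_{i=1}^nT(1-u_iT)^{-1}$$
is admissible. Let $b=\sum_\sigma(\sigma v,v)\sigma$. For $T=\operatorname{diag}(t_1,\ldots,t_N)$, the series in the statement equals $\tr(bf(T))$.

The element $b$ is positive semidefinite in every orthogonal representation. Indeed, it is symmetric, and $(bw,w)=\sum_\sigma(\sigma(v\otimes w),v\otimes w)\ge0$. By Schur--Weyl duality,
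$$
\tr(bf(T))=\sum_k\tr\big(ba_kT^{\otimes k}\big)=\sum_k\ \sum_{|\kappa|=k,\ \ell(\kappa)\le N}\chi^\kappa(ba_k)\,s_\kappa(t_1,\ldots,t_N).
$$
Each $\chi^\kappa(ba_k)$ here is the trace of a product of two positive semidefinite operators, so it is nonnegative.
\end{proof}

\subsection{Gaudin operators}

\begin{definition}
A series $\Phi\in\hat\Lambda$ is \emph{determinantal} if for every $N$ there are real Laurent series $\varphi_j(t)=t^{1-j}(1+O(t))$, $1\le j\le N$, such that
\begin{equation}\label{det}
\Phi(t_1,\ldots,t_N)=\frac{\det[\varphi_j(t_i)]_{1\le i,j\le N}}{\det[t_i^{1-j}]_{1\le i,j\le N}}.
\end{equation}
\end{definition}

Multiplying the last rows by $t_N^{N-1}$ and setting $t_N=0$, we see that \eqref{det} then holds for $N-1$ with the same $\varphi_1,\ldots,\varphi_{N-1}$. So it is enough to check \eqref{det} for large $N$.

Suppose that $u_1,\ldots,u_n$ are distinct. The \emph{Gaudin operators}
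$$Y_i=\sum_{k\ne i}\frac{(i,k)}{u_i-u_k}\in\R[S_n],\qquad 1\le i\le n,$$
commute with each other (see e.g.\ \cite{mtv}). They are symmetric in every orthogonal representation. The next lemma is a variant of the fact that their eigenvectors produce tau functions of the KP hierarchy \cite{altz,kp}. We give a direct proof.

\begin{lemma}\label{gaudin}
If $v$ is a common eigenvector of $Y_1,\ldots,Y_n$ and $\eps>0$, then $\eps^{-n}\Phi_{v,\eps}$ is determinantal.
\end{lemma}

\begin{proof}
Let $Y_iv=\theta_iv$, let $N\ge n$, and put $\xi_j=1/t_j$. We study the dependence on $\xi=\xi_1$ for generic $\xi_2,\ldots,\xi_N$. Put
$$\pi(u)=\eps+\sum_{j=2}^N\frac1{\xi_j-u},$$
and let $\pi[c]$ be the divided difference of $\pi$ at the points $u_i$, $i\in c$. The divided difference of $(\xi_j-u)^{-1}$ is $\prod_{i\in c}(\xi_j-u_i)^{-1}$. Hence $\Phi_{v,\eps}(t_1,\ldots,t_N)=(Zv,v)$, where
$$Z=\sum_{\sigma\in S_n}\sigma\prod_{c\in\sigma}\Big(\pi[c]+\prod_{i\in c}\frac1{\xi-u_i}\Big).$$
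This is a rational function of $\xi$, bounded at infinity, with at most simple poles at the $u_i$. Write $Z=R/(\xi-u_n)+K+O(\xi-u_n)$. We claim that
\begin{equation}\label{local}
K=R\,\big(\pi(u_n)-Y_n\big).
\end{equation}

Put $d_i=(u_n-u_i)^{-1}$ and $d_c=\prod_{i\in c\setminus\{n\}}d_i$. When $n\notin c$, put $q_c=\pi[c]+d_c$. Fix $\sigma$, and let $c=(n,i_1,\ldots,i_k)$ be its cycle through $n$. Let $Q$ be the product of $q_{c'}$ over the other cycles $c'$, and let $Q_{c'}$ be this product with the factor $q_{c'}$ omitted. The coefficients of $\sigma$ in $R$ and $K$ are
$$
R_\sigma=d_cQ,\qquad
K_\sigma=\Big(\pi[c]-d_c\sum_{l=1}^kd_{i_l}\Big)Q-\sum_{c'\ne c}\ \sum_{i\in c'}d_i\,d_c\,d_{c'}\,Q_{c'}.
$$
The coefficient of $\sigma$ in $RY_n$ is $\sum_{i<n}d_iR_{\sigma\cdot(i,n)}$. If $i\in c'\ne c$, the transposition merges $c$ and $c'$, so
$$d_iR_{\sigma\cdot(i,n)}=d_i\,d_c\,d_{c'}\,Q_{c'}.$$
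If $i=i_l$, it splits $c$ into $(n,i_{l+1},\ldots,i_k)$ and $(i_1,\ldots,i_l)$, so
$$d_{i_l}R_{\sigma\cdot(i_l,n)}=\big(d_{i_l}\cdots d_{i_k}\,\pi[i_1,\ldots,i_l]+d_cd_{i_l}\big)Q.$$
Thus \eqref{local} reduces to
$$\pi[c]=d_c\,\pi(u_n)-\sum_{l=1}^kd_{i_l}\cdots d_{i_k}\,\pi[i_1,\ldots,i_l].$$
This follows by iterating the recurrence $\pi[n,i_1,\ldots,i_l]=d_{i_l}\big(\pi[n,i_1,\ldots,i_{l-1}]-\pi[i_1,\ldots,i_l]\big)$. The claim is proved, and by relabelling its analog holds at every $u_i$.

It follows that the constant term of $(Zv,v)$ at $\xi=u_i$ is $\pi(u_i)-\theta_i$ times its residue there. Let
$$A=(Zv,v)\,\det[\xi_i^{j-1}]_{1\le i,j\le N}.$$
The logarithmic derivative in $\xi$ of the Vandermonde factor at $u_i$ is $\eps-\pi(u_i)$. So, as a function of $\xi$, $A$ lies in the space $W$ of functions
$$p(\xi)+\sum_{i=1}^n\frac{r_i}{\xi-u_i},\qquad p\text{ a polynomial of degree}<N,$$
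whose constant term at each $u_i$ equals $(\eps-\theta_i)r_i$. This space does not depend on $\xi_2,\ldots,\xi_N$. On polynomials the $n$ conditions say that $p(u_i)=0$, so they are independent and $\dim W=N$.

Since $A$ is antisymmetric, it lies in $\bigwedge^NW$. It is therefore a multiple of $\det[w_j(\xi_i)]$ for any basis $w_1,\ldots,w_N$ of $W$. Choose the basis so that $w_j\sim\xi^{m_j}$ at infinity, with $m_1<\cdots<m_N$. Expanded at infinity, $A$ has top homogeneous part $\eps^n\det[\xi_i^{j-1}]$. Hence $m_j=j-1$ and the multiple is $\eps^n$. Now take $\varphi_j(t)=w_j(1/t)$.
\end{proof}

\subsection{From rectangles to all shapes}
The last lemma is in the spirit of the classical tests for total positivity \cite{fz}.

\begin{lemma}\label{rect}
Let $\Phi$ be determinantal. Suppose that for all $c,N\ge1$ the coefficient of $s_{(c^N)}$ in $\Phi(t_1,\ldots,t_N)\prod_{j\le N}(1-t_j)^{1-N}$ is strictly positive. Then $\langle g_\lambda,\Phi\rangle>0$ for all $\lambda$.
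\end{lemma}

\begin{proof}
Write $D(\lambda)=\langle g_\lambda,\Phi\rangle$, so that $D(\varnothing)=1$. We use induction on $N=\ell(\lambda)$. Fix $\varphi_1,\ldots,\varphi_N$ as in \eqref{det}. For $a\in\mathbb Z$ and $i\ge1$ define $w(a,i)\in\R^N$ by
$$w(a,i)_j=[t^{a-i+1}]\ \varphi_j(t)(1-t)^{1-i}.$$
Then $w(a,i)_j=0$ for $a<i-j$, and
\begin{equation}\label{pascal}
w(a+1,i+1)=w(a,i)+w(a,i+1).
\end{equation}
For $k\le N$ vectors, let $[v_1\wedge\cdots\wedge v_k]$ be the determinant of their first $k$ coordinates. For any integers $a_1,\ldots,a_k$ we have
$$\big\langle\det[h_{a_i+j-1}]_{1\le i,j\le k},\Phi\big\rangle=\det\big[[t^{a_i}]\varphi_j\big]_{1\le i,j\le k}.$$
Indeed, both sides are alternating in the $a_i$ and vanish if some $a_i<1-k$. When $a_i=\kappa_i-i+1$ for a partition $\kappa$, both equal the coefficient of $s_\kappa$ in $\Phi$, by the Cauchy--Binet formula. So \eqref{jt} gives
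\begin{equation}\label{Dk}
D(\kappa)=[w(\kappa_1,1)\wedge\cdots\wedge w(\kappa_k,k)],\qquad\ell(\kappa)\le k\le N.
\end{equation}

Put $B_m(c)=w(c,N-m+1)\wedge\cdots\wedge w(c,N)$. We need two other expressions for it. By \eqref{pascal}, $w(c,N-k)$ is $w(c+k,N)$ plus a combination of the $w(c+k',N)$ with $0\le k'<k$. Hence
\begin{equation}\label{B1}
B_m(c)=w(c+m-1,N)\wedge\cdots\wedge w(c+1,N)\wedge w(c,N).
\end{equation}
Also, \eqref{pascal} gives $w(c+1,i+1)=w(b,i+1)+\sum_{a=b}^cw(a,i)$ for $b\le c$. Apply this to the factors of $B_m(c+1)$ from right to left. For the last factor take $b$ very negative. For each other factor choose $b$ so that $w(b,i+1)$ equals the factor just obtained on its right. For $m<N$ we get
\begin{equation}\label{B2}
B_m(c+1)=\sum_{c\ge\kappa_1\ge\cdots\ge\kappa_m}w(\kappa_1,N-m)\wedge\cdots\wedge w(\kappa_m,N-1).
\end{equation}
The terms with $\kappa_m<0$ vanish on the first $N-1$ coordinates.

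By \eqref{B1},
$$D(c^N)=[B_N(c)]=\det\big[[t^{c-i+1}]\,\varphi_j(t)(1-t)^{1-N}\big]_{1\le i,j\le N}.$$
This is the coefficient in the hypothesis, so $D(c^N)>0$.

Any other partition with $N$ rows has the form $\lambda=(\eta,a,c^m)$, where $a>c\ge1$, $m\ge1$, and $\eta$ has $s=N-m-1$ parts. Write $D(\eta\,|\,c^m)=\sum_{\kappa\subseteq(c^m)}D(\eta,\kappa)$. We claim that
\begin{equation}\label{plucker}
\begin{split}
D(\eta,a,c^m)\,D(\eta\,|\,c^m)={}&D(\eta,a,(c+1)^m)\,D(\eta\,|\,(c-1)^m)\\
&+D(\eta,c^{m+1})\,D(\eta,a\,|\,c^{m-1}).
\end{split}
\end{equation}
To prove this, put
$$X=w(\eta_1,1)\wedge\cdots\wedge w(\eta_s,s),\quad z=w(a,s+1),\quad y_k=w(c+k,N),\quad Y=y_{m-1}\wedge\cdots\wedge y_1.$$
The three-term Pl\"ucker relation between minors of sizes $N$ and $N-1$ reads, with wedge signs omitted,
$$
[X\,z\,Y\,y_0]\,[X\,y_m\,Y]=[X\,z\,y_m\,Y]\,[X\,Y\,y_0]+[X\,y_m\,Y\,y_0]\,[X\,z\,Y].
$$
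By \eqref{B1},
$$Y\,y_0=B_m(c),\quad y_m\,Y=B_m(c+1),\quad y_m\,Y\,y_0=B_{m+1}(c),\quad Y=B_{m-1}(c+1).$$
Evaluate the minors of size $N$ by \eqref{Dk}, and those of size $N-1$ by \eqref{B2} and \eqref{Dk}. This gives \eqref{plucker}.

The second factor of each product in \eqref{plucker} is a nonempty sum over partitions with fewer than $N$ rows. So it is positive by induction. For fixed $N$, order the partitions first by the number of parts larger than the last part, and then by $a-c$. The rectangles come first, and both $(\eta,a,(c+1)^m)$ and $(\eta,c^{m+1})$ precede $\lambda$. Induction along this order gives $D(\lambda)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}
Since $\langle g_\lambda,s_\nu^{\,u}\rangle$ is a polynomial in $u_1,\ldots,u_n$, we may assume that these numbers are distinct. Take a real orthogonal representation with character $\chi^\nu$, and an orthonormal basis of common eigenvectors $v$ of the Gaudin operators. Then
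$$n!\,s_\nu^{\,u}=\sum_v\Phi_{v,0}.$$
Fix $v$ and $\eps>0$, and put $\Phi=\eps^{-n}e^{\eps p_1}\Phi_{v,\eps}$. This series is determinantal by Lemma \ref{gaudin}, because the factor $e^{\eps p_1}$ only multiplies each $\varphi_j(t)$ by $e^{\eps t}$.

The series in Lemma \ref{jm} is Schur-positive with constant term $\eps^n$, and every Schur coefficient of $e^{\eps p_1}$ is strictly positive. Hence $\Phi$ satisfies the hypothesis of Lemma \ref{rect}, and $\langle g_\lambda,e^{\eps p_1}\Phi_{v,\eps}\rangle>0$. Let $\eps\to0$ and sum over $v$. \qed

\section{Classification of positive deformations}\label{sclass}

We now prove that there are no other positive deformations. The same argument applies to a second sign condition. Call a deformation \emph{alternating} if $(-1)^{|\nu|-|\lambda|}\langle s_\nu,F_\lambda\rangle\ge0$ for all $\lambda,\nu$.

\begin{theorem}\label{rigid}
Every positive or alternating deformation of $\{G_\lambda\}$ equals $\{G^\zeta_\lambda\}$ for some $\zeta\in\mathcal S$.
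\end{theorem}

Write $\nu\preceq\lambda$ if $\ell(\nu)\le\ell(\lambda)$ and $\nu_1\le\lambda_1$. We first prove an infinitesimal version.

\begin{lemma}\label{der}
Let $d\ge1$, and let $\partial$ be a derivation of $\Lambda$, homogeneous of degree $-d$, with $\partial h_d=0$. Suppose that $\langle\partial s_\lambda,s_\nu\rangle\ge0$ whenever $\nu\not\preceq\lambda$. Then $\partial H(t)=ct^{d+1}H'(t)$ for some $c\in\R$.
\end{lemma}

\begin{proof}
We first show that $\partial h_n$ is a multiple of $h_{n-d}$. If not, its expansion in the $h$-basis contains some $h_\nu$ with $\ell(\nu)\ge2$. Put $r=\nu_1$, so that $n=|\nu|+d\ge r+2$.

Let $I$ be the span of the $s_\kappa$ with $\kappa_1>r$ or $\ell(\kappa)\le2$. These $\kappa$ form an upper set in dominance order, so $I$ is also the span of the corresponding $h_\kappa$. By hypothesis, $\partial s_\lambda$ is Schur-positive modulo $I$ when $\ell(\lambda)\le2$. Consider the identity
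$$h_{n-1}h_{r+1}=h_nh_r+s_{(n-1,r+1)}.$$
The image of the left side under $\partial$ lies in $I$, since $n-1$ and $r+1$ both exceed $r$. The images of the two terms on the right are Schur-positive modulo $I$, so each of them lies in $I$. As $h_n\partial h_r\in I$, we get $h_r\partial h_n\in I$. But the $h$-expansion of $h_r\partial h_n$ contains $h_rh_\nu\notin I$, a contradiction.

The same argument for $\omega\partial\omega$ shows that $\partial e_n$ is a multiple of $e_{n-d}$. So we may write
$$\partial H(t)=t^d\sum_{j\ge0}a_jh_jt^j,\qquad\partial E(-t)=t^d\sum_{i\ge0}b_ie_i(-t)^i,$$
with $a_0=0$. Applying $\partial$ to $H(t)E(-t)=1$ gives $\sum_{i+j=n}(-1)^i(a_j+b_i)e_ih_j=0$. At $x=(1,0,0,\ldots)$ this says that $a_n-a_{n-1}=b_1-b_0$ for $n\ge1$. Hence $a_n=cn$ with $c=b_1-b_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\{f_\lambda\}$ be the basis dual to the deformation $\{F_\lambda\}$. Since the $F_\lambda$ have the same coproduct constants as the $G_\lambda$, the linear map $\psi:g_\lambda\mapsto f_\lambda$ is a ring automorphism of $\Lambda$. It preserves top-degree terms. It also preserves constant terms, because $F_\varnothing^2=F_\varnothing$ forces $F_\varnothing=1$.

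Suppose that $\zeta\in\mathcal S$ is such that $\psi-\psi_\zeta$ lowers degrees by at least $d$. For $d=1$ we can take $\zeta=t$. Let $\partial$ be the component of $\psi-\psi_\zeta$ of degree $-d$. Both $\psi$ and $\psi_\zeta$ are ring homomorphisms which preserve top-degree terms and constant terms. So $\partial$ is a derivation and $\partial h_d=0$.

Let $A_{\lambda\nu}=\langle g^\zeta_\lambda,s_\nu\rangle$ and $B_{\lambda\nu}=\langle f_\lambda,s_\nu\rangle$. The map $\psi_\zeta$ preserves the linear span of the $h_k$ and that of the $e_k$. So by \eqref{jt}, $g^\zeta_\lambda$ has degree at most $\ell(\lambda)$ as a polynomial in the $h_k$, and at most $\lambda_1$ as a polynomial in the $e_k$. By the Pieri rules, $A_{\lambda\nu}=0$ unless $\nu\preceq\lambda$. The same holds for $A^{-1}$, since $A$ is unitriangular and $\preceq$ is transitive.

Now let $\nu\not\preceq\lambda$ and $|\lambda|-|\nu|=d$. Using $B^{-1}-A^{-1}=-B^{-1}(B-A)A^{-1}$, we find
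$$
\langle f_\lambda,s_\nu\rangle=\langle\partial s_\lambda,s_\nu\rangle,\qquad
\langle s_\lambda,F_\nu\rangle=(B^{-1})_{\lambda\nu}=-\langle\partial s_\lambda,s_\nu\rangle.
$$
So Lemma \ref{der} applies to $\partial$ in the positive case, and to $(-1)^{d+1}\partial$ in the alternating case. In both cases $\partial H(t)=ct^{d+1}H'(t)$ for some $c$.

Put $\eta=\zeta+ct^{d+1}$. Since $\eta^k-\zeta^k=kct^{k+d}+O(t^{k+d+1})$, the map $\psi-\psi_\eta$ lowers the degree of every $h_n$ by at least $d+1$. The same then holds on all of $\Lambda$. Repeating this step gives a convergent sequence in $\mathcal S$, whose limit $\zeta$ satisfies $\psi=\psi_\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{basic} and Corollary \ref{pos}, only surjectivity remains. By Theorem \ref{rigid}, a positive deformation has the form $\{G_\lambda^\zeta\}$. Write $\zeta=\sum_{k\ge0}m_kt^{k+1}$, and let $\mathcal L$ be the linear functional on $\R[u]$ with $\mathcal L(u^k)=m_k$. By \eqref{adj},
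$$\langle g^\zeta_\lambda,s_1\rangle=\sum_km_k\langle g_\lambda,p_{k+1}\rangle=\mathcal L\big(\langle g_\lambda^{(u,1-u)},s_1\rangle\big).$$
Take $\lambda=(a|b)$. Then \eqref{hook} and positivity give $\mathcal L(u^a(1-u)^b)\ge0$ for all $a,b\ge0$. By Hausdorff's theorem \cite{haus}, these inequalities mean that the $m_k$ are the moments of a nonnegative measure $\rho$ on $[0,1]$. Its mass is $m_0=1$, and $\zeta=\zeta_\rho$.
\end{proof}

\section{Schur expansions of $G^\rho_\lambda$}\label{salt}

The families $\{G^{\delta_\alpha}_\lambda\}$ are alternating, by \cite[Theorem 1.5]{hjkss}. We show that very few other measures can have this property. Recall that the \emph{semicircle law} with mean $\alpha$ and variance $\gamma>0$ has density $\sqrt{4\gamma-(u-\alpha)^2}/(2\pi\gamma)$ on $|u-\alpha|\le2\sqrt\gamma$. For $\gamma=0$ we take it to be $\delta_\alpha$. Its series \eqref{zeta} is the solution of $\zeta=t(1+\alpha\zeta+\gamma\zeta^2)$.

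\begin{theorem}\label{alt}
Every alternating deformation equals $\{G^\rho_\lambda\}$ for a semicircle law $\rho$ supported in $[0,1]$. In particular, every alternating deformation is positive.
\end{theorem}

\begin{proof}
By Theorem \ref{rigid} the deformation is $\{G_\lambda^\zeta\}$ for some $\zeta$. Put $y(x)=-\zeta^{-1}(-x)$. The hypothesis says that all the series $(-1)^{|\lambda|}G^\zeta_\lambda(-x)=G_\lambda^{(0,1)}\circ y$ are Schur-positive. By \cite[Proposition 3.7]{yel},
\begin{align*}
1+(1+z)\sum_{k\ge1}G^{(0,1)}_{(k)}z^{k-1}&=\prod_i\frac{1+x_i}{1-zx_i},\\
1+(1+z)\sum_{k\ge1}G^{(0,1)}_{(1^k)}z^{k-1}&=\prod_i\big(1+(1+z)x_i\big).
\end{align*}
So for every $z\ge0$, the product $\prod_iP(x_i)$ is Schur-positive when $P=(1+y)/(1-zy)$ and when $P=1+(1+z)y$.

The Edrei--Thoma theorem \cite{edrei,thoma} states that a series $P$ with this property and constant term $1$ has the form $e^{cx}\prod_i(1+b_ix)/(1-a_ix)$, where $c,a_i,b_i\ge0$ and $\sum(a_i+b_i)<\infty$. In particular, it is meromorphic in $\mathbb C$, with negative zeros and positive poles. Therefore $v=1/y$ is meromorphic, it takes values in $[0,\infty)$ only on the positive axis, and it takes values in $(-\infty,-1]$ only on the negative axis.

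Near a pole, $v$ takes large real values of both signs. So its only pole is the simple one at $0$. Let $U=\{x>0:v(x)>0\}$. Then $v'\ne0$ on $U$, since near a critical point $v$ would take positive values off the real axis. Thus $v$ is strictly monotone on each component of $U$. No component can have both endpoints in $(0,\infty)$, because $v$ would vanish at both. Hence $U$ has at most two components, and $v$ takes each positive value at most twice in $\mathbb C$.

By Picard's theorem $v$ is rational, and its degree is at most $2$. So $v=1/x-\alpha+\gamma x$ for some real $\alpha,\gamma$. All roots of $xv=1-\alpha x+\gamma x^2$ are positive, and all roots of $x(v+1)=1+(1-\alpha)x+\gamma x^2$ are negative. This means that $\gamma\ge0$ and $2\sqrt\gamma\le\alpha\le1-2\sqrt\gamma$. Finally, $\zeta^{-1}(x)=x/(1+\alpha x+\gamma x^2)$, so $\zeta$ is the series of the semicircle law with these parameters.
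\end{proof}

For such a law, put $\beta=1-\alpha$. Substituting $\zeta_\rho^{-1}$ in the bi-alternant formula for $G_\lambda$ gives
\begin{equation}\label{three}
(-1)^{|\lambda|}G^\rho_\lambda(-x_1,\ldots,-x_n)=
\frac{\det\left[\dfrac{x_i^{\lambda_j+n-j}(1+\beta x_i+\gamma x_i^2)^{j-1}}{(1-\alpha x_i+\gamma x_i^2)^{\lambda_j}}\right]_{1\le i,j\le n}}{\prod_{i<j}(x_i-x_j)(1-\gamma x_ix_j)}.
\end{equation}
At $\gamma=0$ this is $G_\lambda^{(\alpha,\beta)}$.

\section{Refined polynomials}\label{sref}

Let $\mathbf a=(a_1,a_2,\ldots)$ and $\mathbf b=(b_1,b_2,\ldots)$ be sequences of parameters. In plethystic notation, put $X=\sum x_i$, $A_k=a_1+\cdots+a_k$ and $B_k=b_1+\cdots+b_k$. The refined dual canonical Grothendieck polynomials satisfy \cite[Theorems 1.3 and 1.7]{hjkss}
\begin{equation}\label{ref}
\begin{gathered}
g_\lambda(\mathbf a,\mathbf b)=\det\big[h_{\lambda_i-i+j}[X-A_{\lambda_i-1}+B_{i-1}]\big]_{1\le i,j\le\ell(\lambda)},\\
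\omega(g_\lambda(\mathbf a,\mathbf b))=g_{\lambda'}(-\mathbf b,-\mathbf a).
\end{gathered}
\end{equation}
We specialize the parameters to real numbers, and we denote a constant sequence by its value. Then $g_\lambda(a,b)=g_\lambda^{(-a,b)}$. For a compactly supported probability measure $\rho$ on $\R$, define $\zeta_\rho$ by \eqref{zeta} and put $g^\rho_\lambda(\mathbf a,\mathbf b)=\psi_{\zeta_\rho}(g_\lambda(\mathbf a,\mathbf b))$. Let $\rho^*$ be the image of $\rho$ under $u\mapsto-u$.

\begin{theorem}\label{refined}
We have $\omega(g^\rho_\lambda(\mathbf a,\mathbf b))=g^{\rho^*}_{\lambda'}(-\mathbf b,-\mathbf a)$. If $\rho$ is supported in $[a,b]$, where $a_j\le a\le b\le b_i$ for all $i,j$, then $g^\rho_\lambda(\mathbf a,\mathbf b)$ is Schur-positive.
\end{theorem}

The case $\rho=\delta_0$ is the duality and the positivity of $g_\lambda(\mathbf a,\mathbf b)$ proved in \cite{hjkss}, for real values of the parameters.

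\begin{lemma}\label{reduce}
If $a_j\le a\le b_i$ for all $i,j$, then $g_\lambda(\mathbf a,\mathbf b)$ is a nonnegative combination of the $g_\kappa(a,\mathbf b)$.
\end{lemma}

\begin{proof}
Only finitely many $a_j$ occur in $g_\lambda(\mathbf a,\mathbf b)$, so we may assume that $a_j=a$ for $j>k$. Let $\mathbf a'$ be obtained by replacing $a_k$ with $a$. By induction on $k$, it suffices to expand nonnegatively in the $g_\kappa(\mathbf a',\mathbf b)$.

Let $r(c,i)$ be the row $\big(h_{c-i+j}[X-A_{c-1}+B_{i-1}]\big)_j$, and let $r'(c,i)$ be the same row for $\mathbf a'$. These rows are equal for $c\le k$. For $c>k$, the identity $h_m[Z-z]=h_m[Z-z']+(z'-z)h_{m-1}[Z]$ gives
\begin{align*}
r(c,i)&=r'(c,i)+(a-a_k)\,r'(c-1,i),\\
r'(c,i+1)&=r'(c-1,i)+(b_i-a)\,r'(c-1,i+1).
\end{align*}
By the first relation, $g_\lambda(\mathbf a,\mathbf b)$ is a nonnegative combination of determinants with rows $r'(\kappa_i,i)$, where $\kappa_i\in\{\lambda_i,\lambda_i-1\}$. If $\kappa_i<\kappa_{i+1}$, then $\lambda_i=\lambda_{i+1}=c>k$ and $(\kappa_i,\kappa_{i+1})=(c-1,c)$. The second relation then replaces $\kappa_{i+1}$ by $c-1$, at the cost of the factor $b_i-a\ge0$. After finitely many such steps $\kappa$ is a partition.
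\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
The duality follows from \eqref{omega} and \eqref{ref}, since $\zeta_\rho^*=\zeta_{\rho^*}$. For positivity, apply Lemma \ref{reduce}, and then apply it again after $\omega$. This writes $g_\lambda(\mathbf a,\mathbf b)$ as a nonnegative combination of the $g_\kappa(a,b)$. By \eqref{ydual} and \eqref{adj}, $g_\kappa(a,b)=\psi_{t/(1+at)}\big(g_\kappa^{(0,b-a)}\big)$. Also $\zeta_\rho(t/(1+at))=\zeta_{\rho'}(t)$, where $\rho'$ is the translate of $\rho$ to $[0,b-a]$. Hence
$$g^\rho_\kappa(a,b)=\psi_{\zeta_{\rho'}}\big(g_\kappa^{(0,b-a)}\big).$$
If $a=b$, this is $s_\kappa$. Otherwise we rescale the variables and the measure so that $b-a=1$, and use Corollary \ref{pos}.
\end{proof}

\section{Concluding remarks, special cases}

\subsection{The Chern character}
For Lebesgue measure we have $\zeta_\rho(t)=-\log(1-t)$, so $G^\rho_\lambda=G_\lambda(1-e^{-x})$. Let $x_1,\ldots,x_k$ be the Chern roots of the dual tautological bundle on $\mathrm{Gr}(k,\mathbb C^n)$. Then $s_\lambda(x)$ is the class of the Schubert variety $X_\lambda$, and $G_\lambda(1-e^{-x})$ is the Chern character of its structure sheaf $\mathcal O_\lambda$ \cite{buch}. Both vanish unless $\lambda$ fits in the $k\times(n-k)$ rectangle. So Theorem \ref{main} gives the following.

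\begin{corollary}\label{chern}
In $H^*(\mathrm{Gr}(k,\mathbb C^n),\mathbb Q)$ we have $[X_\nu]=\sum_\lambda b_{\lambda\nu}\operatorname{ch}(\mathcal O_\lambda)$ with all $b_{\lambda\nu}\ge0$.
\end{corollary}

\subsection{The canonical functions}
A positive self-dual deformation corresponds to a measure with mean $1/2$. By Example \ref{ex}, it has $\langle g^\rho_{3},s_1\rangle=1/4+\gamma$. Thus $\{\widetilde G_\lambda\}$ is the unique one for which this coefficient is smallest. A positive deformation with integer Schur coefficients has mean $0$ or $1$. So it is $\{G_\lambda\}$ or $\{\omega(G_{\lambda'})\}$, and it is never self-dual.

\subsection{The hypotheses}
The products in \eqref{constants} were used in Section \ref{sclass} only to see that $F_\varnothing=1$. The other two conditions on a deformation cannot be dropped from Theorem \ref{main}.

If the leading terms are not prescribed, then the polynomials $g_\lambda(x_1,x_1,x_2,x_2,\ldots)$ form another Schur-positive basis with the products and coproducts of $\{g_\lambda\}$. If the coproducts are not prescribed, let $\chi$ be the automorphism of $\hat\Lambda$ given by the plethysm $F\mapsto F[s_1+s_2]$. It preserves Schur positivity, so every Schur function is a nonnegative combination of the $\chi^{-1}(G_\lambda)$. But $\chi$ is not a substitution from $\mathcal S$, since $\chi(p_1)$ is not primitive.

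\subsection{Two questions}
Theorem \ref{alt} gives only a necessary condition. We do not know whether \eqref{three} is Schur-positive for all $\lambda$ when $\gamma>0$ and $\alpha,\beta\ge2\sqrt\gamma$. We also do not know whether $\psi_{\zeta_\rho}(g_{\lambda/\mu})$ is Schur-positive for all $\rho$ and all skew shapes, since Lemma \ref{rect} treats straight shapes only.

\end{document}
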